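\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}
\newenvironment{pf}{\noindent\emph{Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}

\title{Webs, Kempe Changes and P\'olya's Permanent Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the bipartite graphs whose perfect matchings have a toric ideal generated by quadrics. They are the Pfaffian graphs which do not have the Heawood graph as a brace, and for each of them the ideal has a quadratic Gr\"obner basis. This classifies the Koszul faces of the Birkhoff polytopes. It also classifies the bipartite graphs for which the edge-colourings of every regular thickening form a single Kempe class. The planar case shows that all colourings of an $\mathfrak{sl}_n$ web are Kempe equivalent, which answers a question of Robert.
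\end{abstract}

\section{Introduction}

A closed $\mathfrak{sl}_n$ web is evaluated by a sum over its colourings \cite{MOY}. For the $A_2$ webs of Kuperberg \cite{Ku} these are the 3-edge-colourings of a planar cubic bipartite graph. Two colours trace out a system of closed curves, and interchanging them along one curve is called a Kempe change. Any two colourings of a closed $A_2$ web are related by Kempe changes \cite{Fi,BH}. Robert \cite{Ro} asked whether this holds for every $n$; see also \cite{Bo}. Without planarity it already fails for $K_{3,3}$, and Mohar \cite{Mo} asked which cubic bipartite graphs have a single Kempe class.

A $k$-edge-colouring of a $k$-regular graph is a decomposition into $k$ perfect matchings, and a Kempe change is a quadratic relation between perfect matchings. Allowing arbitrary edge multiplicities therefore leads to a question in commutative algebra: for which bipartite graphs is the toric ideal of the perfect matchings generated by quadrics? The polytopes concerned are exactly the faces of the Birkhoff polytopes of doubly stochastic matrices.

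Our aim is to answer this question. The main result is Theorem \ref{main}, which shows that the answer is, with one exception, the same as the answer to P\'olya's question of when a permanent can be turned into a determinant by changing signs. The ideal is generated by quadrics if and only if the graph is Pfaffian and none of its braces is the Heawood graph. In that case it has a squarefree quadratic initial ideal, so that its toric ring is Koszul.

Robert's question is answered on the way, in Corollary \ref{webs}. We also settle Mohar's question for Pfaffian graphs, in Corollary \ref{cubic}. For an individual non-Pfaffian cubic graph, taken with all multiplicities equal to one, his question is not decided here.

\section{Preliminaries}

Graphs are finite, and may have parallel edges unless they are called simple. The vertices of a bipartite graph are black or white, and a set of vertices is \textbf{balanced} if it has equally many of each. We write $\M(G)\subset\{0,1\}^{E(G)}$ for the set of perfect matchings of $G$.

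The \textbf{toric ideal} $I_X$ of a set $X\subset\{0,1\}^E$ is the kernel of
$$\mathbb{C}[T_x : x\in X]\longrightarrow \mathbb{C}[s,t_e : e\in E],\qquad T_x\mapsto s\prod_e t_e^{x(e)},$$
and the quotient by $I_X$ is the \textbf{toric ring}. We put $I_G=I_{\M(G)}$. An \textbf{exchange} replaces two members $x,y$ of a multiset in $X$ by $x',y'\in X$ with $x'+y'=x+y$. We say that $X$ has \textbf{property} $\mathrm{E}_k$ if any two multisets of size $k$ with the same sum are related by a sequence of exchanges. The ideal $I_X$ is generated by quadrics (possibly none) if and only if $X$ has $\mathrm{E}_k$ for all $k$ \cite[Chapters 4, 5]{St}.

A \textbf{thickening} $G^w$ of $G$ is obtained by replacing each edge $e$ with $w(e)\geq 0$ parallel copies. In a $k$-edge-colouring of a $k$-regular graph, the edges of two given colours form disjoint cycles, and a \textbf{Kempe change} interchanges the two colours on one of them. The graph is \textbf{Kempe connected} if all its $k$-edge-colourings are related by Kempe changes.

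\begin{Lemma}\label{dictionary}
The set $\M(G)$ has $\mathrm{E}_k$ if and only if every $k$-regular thickening of $G$ is Kempe connected.
\end{Lemma}
\begin{pf}
A colouring of $G^w$ gives a multiset of $k$ perfect matchings of $G$ with sum $w$, and every such multiset arises. Two colourings with the same multiset differ by a permutation of the colours, and by permutations among the copies of each edge. Both are products of Kempe changes, the latter on cycles of length two.

A Kempe change acts on the multiset by an exchange. Conversely, suppose $x+y=x'+y'$ in $\M(G)$. Then $x\cap y\subset x'\subset x\cup y$, so on each cycle of the symmetric difference of $x$ and $y$, the matching $x'$ agrees with $x$ or with $y$. Hence every exchange is a product of Kempe changes.
\end{pf}

This kind of correspondence between Kempe changes and quadrics was developed by Ohsugi and Tsuchiya \cite{OT}. For bipartite $G$ the ideal $I_G$ is always generated in degrees at most three. In terms of colourings this is due to Asratian and Mirumian \cite{AM}. For the Birkhoff polytope it was conjectured by Diaconis and Eriksson \cite{DE} and proved in \cite{YOT}, and it was extended to flow polytopes in \cite{DJ}. Quadratic generation has been decided for $3\times3$ transportation polytopes \cite{HP}, for flow polytopes of dimension at most four \cite{DJ2}, and for the polytope of all matchings, not necessarily perfect, of a bipartite graph \cite{MMOT}.

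\subsection{Background on P\'olya's problem}

A bipartite graph with a perfect matching is \textbf{Pfaffian} if its edges can be given signs so that all perfect matchings contribute with the same sign to the determinant of the signed biadjacency matrix. P\'olya's problem is to describe these graphs. The first answer was by an obstruction.

\begin{Thm}[Little \cite{Li}]\label{little}
A bipartite graph $G$ with a perfect matching is non-Pfaffian if and only if it has a subgraph $H$, obtained from $K_{3,3}$ by replacing its edges with paths of odd length, such that $G-V(H)$ has a perfect matching.
\end{Thm}

The second answer uses the tight cut decomposition of Lov\'asz \cite{Lo}. A connected graph with at least one edge is \textbf{matching covered} if every edge lies in a perfect matching. A cut in such a graph is \textbf{tight} if every perfect matching contains exactly one of its edges, and \textbf{non-trivial} if each side has more than one vertex. Contracting either side of a tight cut to a vertex gives a matching covered graph, which is bipartite if the original graph is. A bipartite matching covered graph with no non-trivial tight cut is a \textbf{brace}. In a brace, any two disjoint edges lie in a common perfect matching.

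Let $G$ be a bipartite graph with a perfect matching. Delete the edges which lie in no perfect matching, pass to components, and contract along non-trivial tight cuts for as long as possible. The resulting graphs are the \textbf{braces of} $G$, and up to parallel edges they do not depend on the choices made \cite{Lo}. The graph $G$ is Pfaffian if and only if all its braces are \cite{VY}.

Suppose that simple graphs $G_1,G_2,G_3$ meet pairwise in the same 4-cycle $C$, and that each has a vertex outside $C$. A \textbf{trisum} is obtained from their union by deleting some, or none, of the edges of $C$. The \textbf{Heawood graph} is the incidence graph of the Fano plane. We need one direction of the structure theorem.

\begin{Thm}[Robertson, Seymour and Thomas \cite{RST}, McCuaig \cite{Mc}]\label{rst}
Every simple Pfaffian brace other than the Heawood graph can be obtained from planar braces by repeated trisums.
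\end{Thm}

\section{Taking Kempe changes to a normal form}

We shall not construct sequences of Kempe changes directly. Instead we look for a weight which can be lowered by exchanges until a unique normal form is reached. In this section we show that such weights pass to fibre products, and construct them in the plane. In Section \ref{sec:ports} we keep track of what happens on a set of four vertices, and in Section \ref{sec:braces} we use this to pass through trisums. The classification is completed in Section \ref{sec:main}.

\subsection{Straightenings}

\begin{Def}
Let $X$ be a finite set of vectors and let $\omega:X\to\mathbb{R}$. A pair $\{x,y\}$ in $X$ is \textbf{straight} if $\omega(x)+\omega(y)\leq\omega(x')+\omega(y')$ whenever $x',y'\in X$ and $x'+y'=x+y$. A multiset is straight if any two of its members form a straight pair. We call $\omega$ a \textbf{straightening} if every straight multiset is determined by its size and its sum.
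\end{Def}

These notions are unchanged when $X$ is replaced by its image under an injective affine map.

\begin{Lemma}\label{groebner}
If $X\subset\{0,1\}^E$ has a straightening, then $I_X$ has an initial ideal generated by squarefree quadratic monomials, and $X$ has $\mathrm{E}_k$ for all $k$.
\end{Lemma}
\begin{pf}
Order the monomials by degree, then by $\omega$-weight, and then lexicographically. If $\{x,y\}$ is not straight, then $T_xT_y$ is the leading term of a binomial in $I_X$. Here $x\neq y$, since $\{x,x\}$ is the only pair with sum $2x$. The monomials divisible by no such product correspond to straight multisets. They have distinct images in $\mathbb{C}[s,t_e]$, so they are linearly independent modulo $I_X$. Hence these products generate the initial ideal. For the last claim, a multiset which is not straight admits an exchange lowering its total weight, so every multiset can be brought to the unique straight one with the same size and sum.
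\end{pf}

The next lemma is a form of Sullivant's toric fibre product construction \cite{Su}. The values of the maps $\pi_i$ are not assumed to be independent, as in \cite{EKS}, and a condition on straight pairs takes the place of independence.

\begin{Lemma}\label{fibre}
Let $X_1,X_2$ have straightenings $\omega_1,\omega_2$, and let $\pi_i:X_i\to\mathbb{R}^m$ be restrictions of affine maps. Suppose that for all straight pairs $\{x,x'\}$ in $X_1$ and $\{y,y'\}$ in $X_2$,
\begin{equation}\label{compat}
\pi_1x+\pi_1x'=\pi_2y+\pi_2y'\quad\Longrightarrow\quad\{\pi_1x,\pi_1x'\}=\{\pi_2y,\pi_2y'\}.
\end{equation}
Then $X=\{(x,y)\in X_1\times X_2:\pi_1x=\pi_2y\}$ has a straightening for which both projections of every straight pair are straight.
\end{Lemma}
\begin{pf}
Choose injective functions $r_i:X_i\to\mathbb{R}$, and for $\varepsilon>0$ put
$$\omega(x,y)=\omega_1(x)+\omega_2(y)-\varepsilon\, r_1(x)r_2(y).$$
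Take any pair in $X$, and replace each of its projections by a straight pair with the same sum. By (\ref{compat}) these two pairs can be matched to give a pair in $X$, which has the original sum. So among the pairs in $X$ with a given sum, $\omega_1+\omega_2$ is minimal exactly on those with straight projections. There are only finitely many pairs. Thus for small $\varepsilon$, every $\omega$-straight pair has straight projections.

Now consider an $\omega$-straight multiset. Its two projections are straight, so they are determined by its size and sum. It remains to see that, for each value $a$, the way in which the members with $\pi_1x=a$ are matched to those with $\pi_2y=a$ is determined. If $(x,y)$ and $(x',y')$ both lie over $a$, then $(x,y')$ and $(x',y)$ belong to $X$ and have the same sum. Straightness gives
$$\big(r_1(x)-r_1(x')\big)\big(r_2(y)-r_2(y')\big)\geq0.$$
So the members over $a$ can be listed with $r_1$ and $r_2$ both weakly increasing, and this determines the matching.
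\end{pf}

\subsection{Flows in the plane}

Let $D$ be a directed graph embedded in the sphere, and let $\beta:V(D)\to\mathbb{Z}$. We write $X(D,\beta)$ for the set of $x\in\{0,1\}^{E(D)}$ with net outflow $\beta(v)$ at each vertex $v$. Fix a face $F_0$. By planar duality, the formula
$$z(e)=h(\textrm{face to the left of }e)-h(\textrm{face to the right of }e)$$
gives a bijection between integer circulations $z$ and integer functions $h$ on the faces with $h(F_0)=0$. We call $h$ the \textbf{height} of $z$.

Height functions go back to \cite{Th,Pr}. They identify $X(D,\beta)$ with the lattice points of an alcoved polytope, and the next proposition is the sorting argument of Sturmfels \cite[Chapter 14]{St} and Lam and Postnikov \cite{LP} in this setting. We include the proof because we need its description of the straight pairs.

\begin{Prop}\label{plane}
The set $X(D,\beta)$ has a straightening for which $\{x,y\}$ is straight if and only if any two values of the height of $x-y$ differ by at most one.
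\end{Prop}
\begin{pf}
We may assume that there is an element $x_0\in X(D,\beta)$. Let $h_x$ be the height of $x-x_0$, and put
$$\omega(x)=\sum_{F,F'}\big(h_x(F)-h_x(F')\big)^2,$$
where the sum is over all pairs of faces. Given $x$ and $y$, let $H=h_x+h_y$, $h^+=\lceil H/2\rceil$ and $h^-=\lfloor H/2\rfloor$. If $L$ and $R$ are the faces to the left and right of $e$, then $H(L)-H(R)+2x_0(e)\in\{0,1,2\}$. Therefore $h^\pm(L)-h^\pm(R)+x_0(e)\in\{0,1\}$. So $h^\pm=h_{x^\pm}$ for some $x^\pm\in X(D,\beta)$, and $x^++x^-=x+y$.

For integers $u,v$ with a given sum, $u^2+v^2$ is minimal exactly when $|u-v|\leq1$. Since $h^+-h^-$ takes values in $\{0,1\}$, the pair $\{x^+,x^-\}$ minimizes the contribution of every pair of faces at once. Thus $\{x,y\}$ is straight if and only if it does the same, which is the stated condition.

For a straight pair, $h_x-h_y$ vanishes at $F_0$, so it takes values in $\{0,1\}$ or in $\{0,-1\}$. The heights in a straight multiset of size $k$ can therefore be ordered so that $h_1\geq\cdots\geq h_k\geq h_1-1$. If $S$ is their sum, this forces $h_i=\lceil(S-i+1)/k\rceil$.
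\end{pf}

\subsection{Colourings of webs}

By an \textbf{$\mathfrak{sl}_n$ web} we mean a directed graph embedded in a disc, with labels $\lambda(e)\in\{0,\ldots,n\}$, of the following kind. It meets the boundary only in univalent vertices. Each interior vertex $v$ has degree at most three, and the net outflow of $\lambda$ at $v$ is $n\beta(v)$ for an integer $\beta(v)$. A closed loop is given a bivalent vertex. The webs of \cite{MOY} have $\beta=0$, while the $A_2$ webs of \cite{Ku} have $n=3$, $\lambda=1$ and $\beta=\pm1$ at their trivalent vertices.

A \textbf{colouring} assigns to each edge $e$ a set of $\lambda(e)$ colours from $\{1,\ldots,n\}$, in such a way that the indicator function $x_i$ of each colour $i$ has net outflow $\beta(v)$ at every interior vertex. The edges carrying exactly one of two colours $i,j$ meet each interior vertex zero or two times. They therefore form disjoint cycles and arcs ending on the boundary. A Kempe change interchanges $i$ and $j$ on one of these components.

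\begin{Cor}\label{webs}
For every $n$, any two colourings of an $\mathfrak{sl}_n$ web are related by Kempe changes.
\end{Cor}
\begin{pf}
Collapse the boundary of the disc to a vertex $\infty$, and put $\beta(\infty)=-\sum_{v\neq\infty}\beta(v)$. This gives a directed graph $D$ in the sphere. The colourings are the sequences $(x_1,\ldots,x_n)$ in $X(D,\beta)$ with sum $\lambda$. By Proposition \ref{plane} and Lemma \ref{groebner}, any two are related by steps $(x_i,x_j)\mapsto(x_i',x_j')$ which preserve the sum, and these include transpositions. In such a step, $x_i'-x_i$ is supported on the edges with $x_i+x_j=1$, and has net outflow zero at each interior vertex. Its support is therefore a union of the components described above, so the step is a product of Kempe changes.
\end{pf}

\section{Graphs with ports}\label{sec:ports}

A trisum need not be planar, so it need not have a height function. Each summand sees the others only through four vertices, and we record this as follows.

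\begin{Def}
A \textbf{port} of a bipartite graph is a set $Q=\{a_1,a_2,b_1,b_2\}$ of vertices, with $a_1,a_2$ black and $b_1,b_2$ white. Its \textbf{states} are its six balanced subsets $\varnothing$, $Q$ and $\{a_i,b_j\}$. Two states are \textbf{opposite} if they are disjoint and have two elements each.
\end{Def}

Note that $\varnothing$ and $Q$ are not opposite. The states are the vertices of an octahedron, and forbidding opposite states selects one of its three diagonals.

\begin{Lemma}\label{octahedron}
A multiset of states which contains no two opposite states is determined by its size and by the sum of its indicator vectors.
\end{Lemma}
\begin{pf}
Let $n_{ij}$ be the multiplicity of $\{a_i,b_j\}$, and let $m(v)$ be the number of members containing $v$. Then
$$m(a_1)-m(b_2)=n_{11}-n_{22},\qquad m(a_1)-m(b_1)=n_{12}-n_{21}.$$
Since $n_{11}n_{22}=n_{12}n_{21}=0$, these equations determine the $n_{ij}$. Then $m(a_1)$ gives the multiplicity of $Q$, and the size gives that of $\varnothing$.
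\end{pf}

\begin{Def}
Let $\Q=(Q_1,\ldots,Q_m)$ be a list of ports of $G$, which may overlap or be repeated. A \textbf{covering} of $(G,\Q)$ consists of a matching $M$ and a state $\sigma_t$ of each $Q_t$, such that the sets $V(M),\sigma_1,\ldots,\sigma_m$ are disjoint and have union $V(G)$. We regard it as the vector formed by the indicators of $M,\sigma_1,\ldots,\sigma_m$. We call $(G,\Q)$ \textbf{admissible} if its set of coverings has a straightening for which no straight pair has opposite states at any port.
\end{Def}

If $\Q$ is empty, admissibility says that $\M(G)$ has a straightening. We write $+$ for concatenation of lists.

\subsection{Gluing along a port}

\begin{Lemma}\label{glue}
Let $G_1,G_2$ be edge-disjoint bipartite graphs whose common vertices form a port $Q$, and suppose that $V(G_1)$ is balanced. If $(G_1,\Q_1+Q)$ and $(G_2,\Q_2+Q)$ are admissible, then so is $(G_1\cup G_2,\Q_1+\Q_2)$.
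\end{Lemma}
\begin{pf}
Take a covering of $(G_1\cup G_2,\Q_1+\Q_2)$. Let $\tau_i$ be the set of vertices of $G_i$ which are covered neither by an edge of $G_i$ nor by a port in $\Q_i$. Then $\tau_1$ and $\tau_2$ are complementary subsets of $Q$. The set $\tau_1$ is balanced, because $V(G_1)$ and all edges and states are. Hence both are states.

This identifies the coverings of the union with the pairs of coverings of $(G_1,\Q_1+Q)$ and $(G_2,\Q_2+Q)$ which have complementary states at $Q$. The identification is affine. Let $\pi_1$ be the indicator of $\tau_1$, and $\pi_2$ that of $Q\setminus\tau_2$. Two states are opposite exactly when their complements are, so admissibility and Lemma \ref{octahedron} give (\ref{compat}). Now Lemma \ref{fibre} provides a straightening whose straight pairs have straight projections. Such pairs have no opposite states at any port of $\Q_1+\Q_2$.
\end{pf}

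\subsection{Two basic constructions}

\begin{Lemma}\label{planeports}
Suppose that $G$, together with a new vertex $v_t$ joined to the four vertices of $Q_t$ for each $t$, can be embedded in the sphere so that black and white neighbours alternate around every $v_t$. Then $(G,\Q)$ is admissible.
\end{Lemma}
\begin{pf}
Direct all edges, old and new, away from black vertices and towards white ones. Put $\beta=1$ at black vertices, $\beta=-1$ at white vertices, and $\beta(v_t)=0$. The coverings are then exactly the elements of $X(D,\beta)$, and we use the straightening of Proposition \ref{plane}.

Suppose that $x$ and $y$ have opposite states at $Q_t$. Label its vertices so that these states are $\{a_1,b_1\}$ and $\{a_2,b_2\}$. In one of the two directions around $v_t$, its neighbours occur in the order $a_1,b_1,a_2,b_2$. The flow of $x-y$ into $v_t$ along the four edges is $1,-1,-1,1$. The height of $x-y$ in the four corners at $v_t$ is therefore $0,1,0,-1$, up to sign and an additive constant. Two of these values differ by two, so $\{x,y\}$ is not straight.
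\end{pf}

The next lemma allows several graphs to be attached in the same face. It is the step which takes us out of the plane.

\begin{Lemma}\label{repeat}
If $(G,\Q+Q)$ is admissible, then so is $(G,\Q+Q+Q)$.
\end{Lemma}
\begin{pf}
Let $G_1$ be the graph with vertex set $Q$ and no edges. By Lemma \ref{glue} it is enough to show that $(G_1,(Q,Q,Q))$ is admissible. Number the three ports $1,2,3$. There are three types of covering, where $p\neq q$:
\begin{itemize}
\item $D_p$ has state $Q$ at port $p$;
\item $X_{pq}$ has state $\{a_1,b_1\}$ at port $p$ and $\{a_2,b_2\}$ at port $q$;
\item $Y_{pq}$ has state $\{a_1,b_2\}$ at port $p$ and $\{a_2,b_1\}$ at port $q$.
\end{itemize}
Put $\omega(D_p)=0$ and $\omega(X_{pq})=\omega(Y_{pq})=1$, and write $X_{pp}=Y_{pp}=D_p$. A pair with opposite states at port $p$ has the form $\{X_{pq},X_{rp}\}$ or $\{Y_{pq},Y_{rp}\}$, with $q,r\neq p$. It is not straight, since
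$$X_{pq}+X_{rp}=D_p+X_{rq},\qquad Y_{pq}+Y_{rp}=D_p+Y_{rq}.$$

So a straight multiset has no opposite states at any port. By Lemma \ref{octahedron}, its size and sum determine its multiset of states at each port. This gives the multiplicity of each $D_p$, and the row and column sums of the $3\times3$ matrix of multiplicities of the $X_{pq}$, $p\neq q$. The absence of opposite states says that no index labels both a non-zero row and a non-zero column. As there are only three indices, the matrix has at most one non-zero row or at most one non-zero column. It is therefore determined by its row and column sums. The same argument applies to the $Y_{pq}$.
\end{pf}

\section{Pfaffian braces}\label{sec:braces}

\begin{Def}
A simple bipartite graph $K$ is \textbf{tame} if
\begin{itemize}
\item[(a)] $V(K)$ is balanced, and $K$ has no subgraph $K_{2,3}$;
\item[(b)] $(G,\Q)$ is admissible for every thickening $G$ of $K$, and every list $\Q$ of vertex sets of 4-cycles of $K$.
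\end{itemize}
\end{Def}

\begin{Lemma}\label{sum}
If two tame graphs $K_1,K_2$ meet exactly in a 4-cycle $C$, then $K=K_1\cup K_2$ is tame.
\end{Lemma}
\begin{pf}
We choose the two bipartitions to agree on $C$. Then $V(K)$ is balanced. Each $K_i$ is an induced subgraph of $K$, since $C$ is complete bipartite.

Suppose that a 4-cycle contains vertices $u\in V(K_1)\setminus V(C)$ and $v\in V(K_2)\setminus V(C)$. These are not adjacent, so they have two common neighbours, which lie on $C$ and have the same colour. Then $u$ and $C$ span a $K_{2,3}$ in $K_1$, which is impossible. So every 4-cycle of $K$ lies in $K_1$ or in $K_2$. Any two vertices of $K_{2,3}$ lie on a common 4-cycle, so a copy of $K_{2,3}$ in $K$ would also lie in $K_1$ or $K_2$. This proves (a).

For (b), write $G$ as an edge-disjoint union of thickenings $G_i$ of $K_i$. By the previous paragraph, $\Q$ splits into lists $\Q_i$ of vertex sets of 4-cycles of $K_i$. Both $(G_i,\Q_i+V(C))$ are admissible, and Lemma \ref{glue} applies.
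\end{pf}

\begin{Lemma}\label{planarbrace}
Every simple planar brace is tame.
\end{Lemma}
\begin{pf}
Consider the following condition on a simple bipartite graph $P$ embedded in the sphere:
\begin{itemize}
\item[$(\ast)$] $V(P)$ is balanced, and so is the set of vertices in each of the two open discs bounded by any 4-cycle.
\end{itemize}
A planar brace satisfies $(\ast)$. Indeed, two disjoint edges of a 4-cycle extend to a perfect matching, which must match the vertices in each disc among themselves. We show by induction on $|V(P)|$ that $(\ast)$ implies tameness.

A copy of $K_{2,3}$ would divide the sphere into three discs, each containing a balanced set. Two of these discs, together with the path between them, form a disc bounded by a 4-cycle. It contains two balanced sets and one further vertex, contradicting $(\ast)$. So (a) holds.

Suppose that a 4-cycle $C$ has vertices in both of its discs. Deleting the vertices in one disc or the other gives two smaller graphs which meet in $C$ and have union $P$. Each satisfies $(\ast)$, because the deleted set is balanced and lies on one side of every remaining 4-cycle. They are tame by induction, and so $P$ is tame by Lemma \ref{sum}.

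Otherwise every 4-cycle bounds a face, since it has no chords. Distinct 4-cycles bound distinct faces. If $\Q$ has no repetitions, we place each $v_t$ in the corresponding face, replace the edges of $P$ by the required bundles of parallel edges, and apply Lemma \ref{planeports}. Repetitions are then introduced one at a time by Lemma \ref{repeat}.
\end{pf}

\begin{Prop}\label{pfaffianbrace}
Let $G$ be a Pfaffian brace whose underlying simple graph is not the Heawood graph. Then $\M(G)$ has a straightening.
\end{Prop}
\begin{pf}
We claim that every graph obtained from planar braces by repeated trisums is a spanning subgraph of a tame graph. For planar braces this is Lemma \ref{planarbrace}. Suppose that $G_1,G_2,G_3$ meet pairwise in a 4-cycle $C$, and that each $G_i$ is a spanning subgraph of a tame graph $K_i$. Then the $K_i$ also meet pairwise in $C$. Their union is tame by two applications of Lemma \ref{sum}, and every trisum of the $G_i$ is a spanning subgraph of it. This proves the claim.

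By Theorem \ref{rst}, $G$ is therefore a thickening of a tame graph. Now apply (b) with the empty list of ports.
\end{pf}

\section{Kempe description of Pfaffian graphs}\label{sec:main}

It remains to reduce to braces and to examine the two obstructions.

\begin{Lemma}\label{tight}
Let $G$ be either the disjoint union of graphs $G_1,G_2$ with perfect matchings, or a matching covered graph with contractions $G_1,G_2$ along a tight cut.
\begin{itemize}
\item[(i)] If $\M(G_1)$ and $\M(G_2)$ have straightenings, then so does $\M(G)$.
\item[(ii)] If $\M(G)$ has $\mathrm{E}_k$, then so do $\M(G_1)$ and $\M(G_2)$.
\end{itemize}
\end{Lemma}
\begin{pf}
In both cases $\M(G)$ is a fibre product of $\M(G_1)$ and $\M(G_2)$. For a disjoint union, $\pi_i=0$. For a tight cut, $\pi_i$ is restriction to the edges of the cut, and its values are standard basis vectors. Condition (\ref{compat}) is then automatic, and (i) follows from Lemma \ref{fibre}.

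The maps $\pi_1$ and $\pi_2$ have the same set of values. For each value $a$, fix $y_a\in\M(G_2)$ with $\pi_2y_a=a$. The map $x\mapsto(x,y_{\pi_1x})$ lifts multisets in $\M(G_1)$ of the same size and sum to multisets in $\M(G)$ with the same sum. Exchanges in $\M(G)$ project to exchanges in $\M(G_1)$. This proves (ii) for $G_1$, and the case of $G_2$ is symmetric.
\end{pf}

\begin{Lemma}\label{obstructions}
If $G$ is $K_{3,3}$ or the Heawood graph, then $G$ is not Kempe connected. If $G$ is any non-Pfaffian bipartite graph with a perfect matching, then $\M(G)$ does not have $\mathrm{E}_3$.
\end{Lemma}
\begin{pf}
In both of the named graphs every 2-factor is a Hamilton cycle. This is clear for $K_{3,3}$. The Heawood graph has 14 vertices and girth six, so the only other possibility is a 6-cycle together with an 8-cycle. A 6-cycle is a triangle in the Fano plane. The remaining four points and four lines span a graph consisting of three paths of length three with common ends, and this has no 8-cycle.

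So in either graph a Kempe change only permutes the three colour classes, and every perfect matching is a colour class of some colouring. Both graphs have at least six perfect matchings: in the Heawood graph, the 6-cycle above has two and its complement has three. Hence there is more than one Kempe class.

Now let $G$ be non-Pfaffian. Take $H$ as in Theorem \ref{little}, and a perfect matching $N$ of $G-V(H)$. A perfect matching of $H$ alternates along each of its nine paths. The perfect matchings of $G$ contained in $H\cup N$ are thus in affine bijection with those of $K_{3,3}$. An exchange cannot leave this set, since it preserves the support of the sum. So the failure of $\mathrm{E}_3$ for $K_{3,3}$, given by Lemma \ref{dictionary}, passes to $G$.
\end{pf}

\subsection{The classification}

\begin{Thm}\label{main}
For a bipartite graph $G$ with a perfect matching, the following are equivalent.
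\begin{itemize}
\item[(i)] $G$ is Pfaffian, and no brace of $G$ is the Heawood graph, up to parallel edges.
\item[(ii)] $I_G$ has an initial ideal generated by squarefree quadratic monomials.
\item[(iii)] The toric ring of $\M(G)$ is Koszul.
\item[(iv)] $I_G$ is generated by quadrics.
\item[(v)] Every regular thickening of $G$ is Kempe connected.
\item[(vi)] Every 3-regular thickening of $G$ is Kempe connected.
\end{itemize}
\end{Thm}
\begin{pf}
Deleting edges which lie in no perfect matching does not change $\M(G)$. If (i) holds, then the perfect matchings of every brace of $G$ have a straightening, by Proposition \ref{pfaffianbrace}. So does $\M(G)$, by Lemma \ref{tight}(i), and Lemma \ref{groebner} gives (ii).

A graded algebra with a quadratic Gr\"obner basis is Koszul, and a Koszul algebra is quadratic \cite{Fr}. Thus (ii) implies (iii), and (iii) implies (iv). Lemma \ref{dictionary} shows that (iv) implies (v), of which (vi) is a special case.

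Finally suppose (vi). By Lemmas \ref{dictionary} and \ref{tight}(ii), $\M(B)$ has $\mathrm{E}_3$ for every brace $B$ of $G$. So $B$ is Pfaffian by Lemma \ref{obstructions}. If its underlying simple graph were the Heawood graph, that graph would be a 3-regular thickening of $B$ which is not Kempe connected, contradicting Lemma \ref{dictionary}. Hence (i) holds.
\end{pf}

The faces of the Birkhoff polytope of $n\times n$ doubly stochastic matrices are the convex hulls of the sets $\M(G)$, for spanning subgraphs $G$ of $K_{n,n}$. The braces of a bipartite graph can be found, and tested for being Pfaffian, in polynomial time \cite{RST}. We obtain:

\begin{Cor}
A face of a Birkhoff polytope has a Koszul toric ring if and only if its toric ideal is generated by quadrics. Given the zero pattern of the face, this can be decided in polynomial time.
\end{Cor}

\subsection{Cubic graphs}

\begin{Cor}\label{cubic}
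A connected Pfaffian cubic bipartite graph is Kempe connected if and only if none of its braces is the Heawood graph.
\end{Cor}
\begin{pf}
Sufficiency is contained in Theorem \ref{main}. For necessity, recall that by K\"onig's theorem the edges of a cubic bipartite graph split into three perfect matchings. So the graph $G$ is matching covered, every tight cut has exactly three edges, and the contractions $G_1,G_2$ are again cubic.

In the proof of Lemma \ref{tight}(ii), choose the three matchings $y_a$ to be the colour classes of a colouring of $G_2$. Colourings of $G_1$ then lift to colourings of $G$ itself, and Kempe changes in $G$ project to products of Kempe changes in $G_1$. Hence if $G$ is Kempe connected, so are its contractions, and so are all its braces. By Lemma \ref{obstructions}, none of them is the Heawood graph.
\end{pf}

\begin{thebibliography}{99}

\bibitem{AM} A. S. Asratian and A. N. Mirumian, Transformations of edge colorings of a bipartite multigraph and their applications, Soviet Math. Dokl. 43 (1991).

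\bibitem{BH} s.-m. belcastro and R. Haas, Counting edge-Kempe-equivalence classes for 3-edge-colored cubic graphs, Discrete Math. 325 (2014).

\bibitem{Bo} M. Bo, M. Burns, J. Chen, B. Marsho, J. Martin, J. Mawn, B. Mohren, H. M. Russell, C. Sales and L. Wong, Leading term strandings for webs, arXiv:2608.27425.

\bibitem{DE} P. Diaconis and N. Eriksson, Markov bases for noncommutative Fourier analysis of ranked data, J. Symbolic Comput. 41 (2006).

\bibitem{DJ} M. Domokos and D. Jo\'o, On the equations and classification of toric quiver varieties, Proc. Roy. Soc. Edinburgh Sect. A 146 (2016).

\bibitem{DJ2} M. Domokos and D. Jo\'o, Toric quiver cells, preprint, 2016.

\bibitem{EKS} A. Engstr\"om, T. Kahle and S. Sullivant, Multigraded commutative algebra of graph decompositions, J. Algebraic Combin. 39 (2014).

\bibitem{Fi} S. Fisk, Geometric coloring theory, Adv. Math. 24 (1977).

\bibitem{Fr} R. Fr\"oberg, Koszul algebras, in Advances in Commutative Ring Theory, Dekker, 1999.

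\bibitem{HP} C. Haase and A. Paffenholz, Quadratic Gr\"obner bases for smooth $3\times3$ transportation polytopes, J. Algebraic Combin. 30 (2009).

\bibitem{Ku} G. Kuperberg, Spiders for rank 2 Lie algebras, Comm. Math. Phys. 180 (1996).

\bibitem{LP} T. Lam and A. Postnikov, Alcoved polytopes I, Discrete Comput. Geom. 38 (2007).

\bibitem{Li} C. H. C. Little, A characterization of convertible $(0,1)$-matrices, J. Combin. Theory Ser. B 18 (1975).

\bibitem{Lo} L. Lov\'asz, Matching structure and the matching lattice, J. Combin. Theory Ser. B 43 (1987).

\bibitem{Mc} W. McCuaig, P\'olya's permanent problem, Electron. J. Combin. 11 (2004), R79.

\bibitem{Mo} B. Mohar, Kempe equivalence of colorings, in Graph Theory in Paris, Birkh\"auser, 2007.

\bibitem{MMOT} K. Mori, R. Motomura, H. Ohsugi and A. Tsuchiya, Toric ideals of matching polytopes and edge colorings, preprint, 2025.

\bibitem{MOY} H. Murakami, T. Ohtsuki and S. Yamada, Homfly polynomial via an invariant of colored plane graphs, Enseign. Math. 44 (1998).

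\bibitem{OT} H. Ohsugi and A. Tsuchiya, Kempe equivalence and quadratic toric rings, preprint, 2023.

\bibitem{Pr} J. Propp, Lattice structure for orientations of graphs, arXiv:math/0209005.

\bibitem{Ro} L.-H. Robert, A new way to evaluate MOY graphs, preprint, 2015.

\bibitem{RST} N. Robertson, P. D. Seymour and R. Thomas, Permanents, Pfaffian orientations, and even directed circuits, Ann. of Math. 150 (1999).

\bibitem{St} B. Sturmfels, Gr\"obner Bases and Convex Polytopes, Amer. Math. Soc., 1996.

\bibitem{Su} S. Sullivant, Toric fiber products, J. Algebra 316 (2007).

\bibitem{Th} W. P. Thurston, Conway's tiling groups, Amer. Math. Monthly 97 (1990).

\bibitem{VY} V. V. Vazirani and M. Yannakakis, Pfaffian orientations, 0-1 permanents, and even cycles in directed graphs, Discrete Appl. Math. 25 (1989).

\bibitem{YOT} T. Yamaguchi, M. Ogawa and A. Takemura, Markov degree of the Birkhoff model, J. Algebraic Combin. 40 (2014).

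\end{thebibliography}

\end{document}
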